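\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Two-Dimensional Posets Whose Hasse Diagrams Have Large Girth and Large Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trotter and Wang conjectured that if a poset has bounded dimension and its Hasse diagram has girth at least five, then the chromatic number of the diagram is bounded. We disprove this in every nontrivial case: already in dimension two, the girth and the chromatic number can both be arbitrarily large. The proof rests on a characterization, in terms of crossing axis-parallel rectangles, of the subgraphs of two-dimensional Hasse diagrams of girth at least $g$. We also show that for every fixed $g\ge5$ the largest fractional chromatic number of such a diagram on $n$ vertices is $\Theta(\log n/\log\log n)$, and we determine the largest chromatic number up to a factor of $O(\log\log n)$.
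\end{abstract}

\section{Introduction}

Hasse diagrams are among the most natural triangle-free graphs, and their colorings have been studied for about fifty years. In this paper we ask what happens to the chromatic number if we restrict the dimension of the poset and the girth of the diagram at the same time.

In a finite poset, $v$ \emph{covers} $u$, written $u\prec v$, if $u<v$ and no element lies strictly between them. The \emph{Hasse diagram}, or \emph{cover graph}, is the undirected graph formed by these pairs. The \emph{dimension} of a poset is the least number of linear orders whose intersection is the given order. The posets of dimension at most 2, which we call \emph{2-dimensional}, are exactly the finite planar point sets ordered by $p<q\Leftrightarrow x(p)<x(q)$ and $y(p)<y(q)$. Here we always assume that no two of the points share a coordinate. Logarithms are to base 2 unless we write $\ln$.

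Neither restriction bounds the chromatic number by itself. Hasse diagrams of large girth and large chromatic number were constructed by Bollob\'as \cite{Bol} and by Ne\v{s}et\v{r}il and R\"odl \cite{NR}. For bounded dimension, the first examples, which have girth four, are the following.

\begin{theorem}[K\v{r}\'{\i}\v{z} and Ne\v{s}et\v{r}il \cite{KN}]
For every $c\ge1$ there is a 2-dimensional poset whose Hasse diagram has chromatic number $c$.
\end{theorem}

Trotter and Wang \cite[Theorem 2.7]{TW} came close to combining the two properties. They constructed posets whose Hasse diagrams have large girth and chromatic number and are \emph{subgraphs} of 2-dimensional Hasse diagrams. However, the dimension of their posets grows with the chromatic number, and they conjectured that this cannot be avoided.

\begin{conjecture}[Trotter and Wang, Conjecture 5.1 in \cite{TW}]\label{conj}
For all $g\ge5$ and $d\ge1$ there is an integer $r(g,d)$ with the following property: if a poset has dimension at most $d$ and its Hasse diagram has girth at least $g$, then the diagram has chromatic number at most $r(g,d)$.
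\end{conjecture}

Recently Dam\'asdi \cite{Dam}, extending a construction of Chekan and Ueckerdt \cite{CU}, realized graphs and hypergraphs of large chromatic number by points and axis-parallel rectangles. His method places copies of the previous construction in thin horizontal \emph{stages} and joins the stages along narrow vertical strips. It also yields subgraphs of large girth and chromatic number, but it gives no control over the remaining edges of the diagram. We show that the rectangles produced by this method have an additional property, which lets us destroy every short cycle of the whole diagram by adding new points.

\begin{theorem}\label{thm:main}
For all $g\ge5$ and $c\ge3$ there is a 2-dimensional poset whose Hasse diagram has girth at least $g$ and chromatic number exactly $c$.
\end{theorem}

For $d=1$ the Hasse diagram is a path. Hence Conjecture \ref{conj} fails for every pair $(g,d)$ for which it is not trivial.

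\subsection{Crossing realizations}

For a pair $e=uv$ of points with $u<v$, let $X(e)=(x(u),x(v))$ and $Y(e)=(y(u),y(v))$, and let $R(e)$ be the open rectangle $X(e)\times Y(e)$. Two rectangles $X\times Y$ and $X'\times Y'$ \emph{cross} if $X\subseteq X'$ and $Y'\subseteq Y$, or the same holds with their roles exchanged; see Figure \ref{fig}. Separating crossings from other intersections is a standard tool in coloring rectangles \cite{AG,CW}.

A \emph{crossing realization} of a graph $G$ is a placement of its vertices on a planar point set $P$ such that
\begin{itemize}
\item every edge $e$ joins two comparable points, and its \emph{edge rectangle} $R(e)$ contains no point of $P$;
\item any two edge rectangles are disjoint or cross.
\end{itemize}
These conditions depend only on the two coordinate orders of $P$, and they are inherited by subgraphs. The first one says that $G$ is a subgraph of the Hasse diagram of $P$. The second one turns out to be exactly what is needed to complete $G$ to a diagram of large girth.

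\begin{theorem}\label{thm:equiv}
Let $g\ge5$. For a graph $G$ on $n$ vertices, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ has girth at least $g$ and has a crossing realization.
\item[(ii)] $G$ is a subgraph of a 2-dimensional Hasse diagram of girth at least $g$.
\item[(iii)] $G$ is an induced subgraph of a 2-dimensional Hasse diagram $H$ of girth at least $g$, where $H$ has at most $g^3n^2$ vertices and $\chi(H)\le\max\{\chi(G),3\}$.
\end{enumerate}
\end{theorem}

\subsection{The growth of the chromatic number}

Chen, Pach, Szegedy, and Tardos \cite{CPST} showed that the Hasse diagram of $n$ random points in a square typically has chromatic number $\Omega(\log n/(\log\log n)^2)$. Jin, Kwan, and Lichev \cite{JKL} proved that the correct order is $\log n/\log\log n$. Tomon \cite{Tom} constructed 2-dimensional diagrams with chromatic number $\exp(\Omega(\sqrt{\log n}))$, and Keller \cite{Kel} proved the upper bound $\exp(O(\log n/\log\log n))$. None of these results involves the girth. For bounds with large girth and unrestricted dimension, see \cite{PT,ST}.

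Let $\chi_g(n)$ and $\chi^*_g(n)$ be the largest chromatic number and the largest fractional chromatic number of a 2-dimensional Hasse diagram with at most $n$ vertices and girth at least $g$.

\begin{theorem}\label{thm:quant}
For every fixed $g\ge5$,
\[
\chi^*_g(n)=\Theta_g\Bigl(\frac{\log n}{\log\log n}\Bigr)
\qquad\text{and}\qquad
\Omega_g\Bigl(\frac{\log n}{\log\log n}\Bigr)\le\chi_g(n)\le4\lceil\log n\rceil+1 .
\]
\end{theorem}

Thus forbidding 4-cycles rules out the growth found by Tomon, while the growth of the random poset can be attained with any prescribed girth.

Section \ref{sec:constr} shows that the stage construction gives crossing realizations. Section \ref{sec:complete} completes these to Hasse diagrams, which proves Theorems \ref{thm:equiv} and \ref{thm:main}. Section \ref{sec:quant} contains the proof of Theorem \ref{thm:quant}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
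\draw (0,1.3) rectangle (5,2.7);
\draw (1.8,0) rectangle (3.2,4);
\foreach \p in {(0,1.3),(5,2.7),(1.8,0),(3.2,4)} \fill \p circle (3.5pt);
\node[left] at (0,1.3) {$u$}; \node[right] at (5,2.7) {$v$};
\node[left] at (1.8,0) {$u'$}; \node[right] at (3.2,4) {$v'$};
\begin{scope}[xshift=9cm]
\draw (0,1.3) rectangle (3.2,4);
\draw (1.8,0) rectangle (5,2.7);
\foreach \p in {(0,1.3),(5,2.7),(1.8,0),(3.2,4)} \fill \p circle (3.5pt);
\node[left] at (0,1.3) {$u$}; \node[right] at (3.2,4) {$v$};
\node[left] at (1.8,0) {$u'$}; \node[right] at (5,2.7) {$v'$};
\end{scope}
\end{tikzpicture}
\caption{On the left the rectangles cross, and there is room for new points between $u$ and $v'$ and between $u'$ and $v$. On the right they do not cross, and the 4-cycle $uvu'v'$ is forced.}
\label{fig}
\end{figure}

\section{Constructing the graph}\label{sec:constr}

We first isolate the feature of the stage method of \cite{Dam} that we need. It will be used again in Section \ref{sec:quant}.

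\begin{lemma}\label{lem:stages}
Suppose that a point set $P$ is divided by horizontal lines into stages and by vertical lines into columns, so that a stage and a column have at most one point in common. Let $G$ be a graph on $P$ in which every edge lies within a stage or within a column. If the restriction of $G$ to each stage and to each column is a crossing realization, then so is $G$.
\end{lemma}

\begin{proof}
The rectangle of an edge lies in the strip of its stage or column. Hence it contains no point of $P$. For the same reason, the rectangles of two stage edges are disjoint or cross, and so are those of two column edges.

Now let $e$ be a stage edge and $f$ a column edge with $R(e)\cap R(f)\neq\emptyset$. Suppose that an endpoint $u$ of $e$ has $x(u)\in X(f)$. Then $u$ is in the column of $f$ and is not an endpoint of $f$. So the stage of $u$ contains neither endpoint of $f$. The strip of this stage meets $R(f)$, hence it passes between the endpoints of $f$. This gives $u\in R(f)$, a contradiction.

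Thus $X(f)$ meets $X(e)$ but contains neither of its ends, and so $X(f)\subseteq X(e)$. Exchanging the roles of the coordinates, we also get $Y(e)\subseteq Y(f)$.
\end{proof}

The graphs in the next lemma are the large-girth versions \cite{NR,KoN} of Tutte's graphs \cite{Des}, placed in the plane essentially as in \cite{Dam,TW}. Only the crossing property is new.

\begin{lemma}\label{lem:tutte}
For all $g\ge5$ and $c\ge2$ there is a graph of girth at least $g$ and chromatic number at least $c$ that has a crossing realization.
\end{lemma}

\begin{proof}
For $c=2$ take a single edge. Suppose that $G$ works for $c$, and fix a crossing realization of it. By \cite{EH,Lov}, there is a $|V(G)|$-uniform hypergraph $(B,\mathcal E)$ that is not $c$-colorable and whose vertex-edge incidence graph has no cycle shorter than $2g$. Fix a linear order on $B$. The graph $G'$ consists of the independent set $B$ and a copy $G_S$ of $G$ for each $S\in\mathcal E$. For every $i$, the $i$-th vertex of $G_S$ from the left is joined to the $i$-th element of $S$.

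In a proper $c$-coloring of $G'$ some $S\in\mathcal E$ would be monochromatic, leaving only $c-1$ colors for $G_S$. Hence $\chi(G')\ge c+1$.

A cycle inside one copy has length at least $g$. Consider any other cycle, and contract each copy $G_S$ to a vertex. Each incidence $b\in S$ corresponds to exactly one edge of $G'$, so the cycle becomes a nontrivial closed trail in the incidence graph. Therefore it has at least $2g$ edges.

For the realization, let each $G_S$ be a stage, with the $y$-order given by the realization of $G$, and let $B$ be the top stage. Each $b\in B$ forms a column together with its neighbors, and the columns follow the order of $B$. This gives the correct $x$-order in each $G_S$. Within its column, put $b$ rightmost, and order its neighbors so that the higher ones are further to the left. The rectangles of this star are empty and pairwise cross. Lemma \ref{lem:stages} finishes the proof.
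\end{proof}

\section{Completing the realization to a Hasse diagram}\label{sec:complete}

In Theorem \ref{thm:equiv}, the implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) is a consequence of the following lemma.

\begin{lemma}\label{lem:c4}
If the Hasse diagram of a planar point set has no 4-cycle, then the point set is a crossing realization of it.
\end{lemma}

\begin{proof}
Let $u\prec v$ and $u'\prec v'$ be two edges whose rectangles meet. Then both $u$ and $u'$ are smaller than both $v$ and $v'$. If we had $u<u'$, then $u'$ would be between $u$ and $v$. Arguing in the same way for the other pairs, we see that $u,u'$ are equal or incomparable, and so are $v,v'$. It follows that the rectangles cross unless, up to exchanging the two edges,
\[
x(u)<x(u')<x(v)<x(v')\quad\text{and}\quad y(u')<y(u)<y(v')<y(v).
\]
In this case $R(uv')$ and $R(u'v)$ are contained in $R(uv)\cup R(u'v')$. So they are empty, and $uvu'v'$ is a 4-cycle.
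\end{proof}

The rest of this section proves (i)$\Rightarrow$(iii). The idea is to fill the space outside the edge rectangles with a fine grid, and then to replace each grid element by a long chain. The crossing property ensures that the new covers are very restricted.

\subsection{Filling the free space}

Let $G$ have girth at least $g\ge5$, and fix a crossing realization of it on an $n$-point set $P$. We may assume that the $x$-coordinates of the points are $0,g,\dots,(n-1)g$ in some order, and that the same is true for the $y$-coordinates. The integer grid cuts $[0,(n-1)g]^2$ into open unit squares, which we call \emph{cells}. The cell with bottom left corner $(i,j)$ is called cell $(i,j)$.

A cell is \emph{blocked} if it lies in an edge rectangle, and \emph{free} otherwise. The grid lines through the points of $P$ form $g\times g$ squares, and each of these is entirely blocked or entirely free. Note also that the closure of $R(uv)$ meets $P$ only in $u$ and $v$.

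\begin{observation}\label{obs}
Let $R=X\times Y$ and $R'=X'\times Y'$ be edge rectangles.
\begin{enumerate}
\item[(a)] If the right side of $R$ and the left side of $R'$ are collinear, or the top side of $R$ and the bottom side of $R'$ are collinear, then $R$ lies entirely below and entirely to the left of $R'$.
\item[(b)] Let $C,C'$ be cells with a common side such that $C\subseteq R$, $C'\not\subseteq R$ and $C'\subseteq R'$. If the common side is vertical, then $X\subsetneq X'$. If it is horizontal, then $Y\subsetneq Y'$.
\end{enumerate}
\end{observation}

\begin{proof}
In (a), the common line contains only one point of $P$. This point must be the top right corner of $R$ and the bottom left corner of $R'$.

In (b), if $R'$ did not contain $C$, then the two rectangles would touch along the common side of the cells, contradicting (a). So they meet, and therefore cross. In the vertical case $X'\not\subseteq X$, and in the horizontal case $Y'\not\subseteq Y$. The claim follows.
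\end{proof}

\begin{lemma}\label{lem:box}
If every cell of a rectangular array $A$ of cells is blocked, then a single edge rectangle contains all cells of $A$.
\end{lemma}

\begin{proof}
Suppose first that $A$ has one row. Take a widest edge rectangle containing the leftmost cell of $A$. If it missed a cell of $A$, then Observation \ref{obs}(b), applied at the first such cell, would give a wider one.

In the general case, among the edge rectangles containing the bottom row of $A$, let $R$ be one whose top side is highest. Suppose that $R$ misses a row of $A$. By the first case, the lowest such row is contained in an edge rectangle $R'$. By Observation \ref{obs}(b), the $y$-projection of $R'$ contains that of $R$. So $R'$ also contains the bottom row of $A$, and its top side is higher, a contradiction.
\end{proof}

Let $Q_0$ be the poset consisting of $P$ and the free cells. We identify each cell with its center, and set $a\le b$ if $x(a)\le x(b)$ and $y(a)\le y(b)$.

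\begin{lemma}\label{lem:covers}
The covers of $Q_0$ have the following properties.
\begin{enumerate}
\item[(a)] Two points of $P$ form a cover if and only if they are adjacent in $G$.
\item[(b)] If two free cells form a cover, then they lie in the same row or in the same column of the grid, and the number of cells between them is divisible by $g$.
\item[(c)] A free cell covers at most one point of $P$. If it covers one, then its bottom left corner is in $g\Zb^2$.
\item[(d)] A free cell is covered by at most one point of $P$. If it is covered by one, then its top right corner is in $g\Zb^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An edge rectangle contains no free cell, so the edges of $G$ are covers. Conversely, if $p\prec q$ in $Q_0$, then all cells of $R(pq)$ are blocked. By Lemma \ref{lem:box} they lie in one edge rectangle. Its closure contains $p$ and $q$, so $pq$ is an edge of $G$.

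(b) Suppose that $(i,j)\prec(i',j')$ with $i<i'$ and $j<j'$. Then all other cells of the array spanned by these two are blocked. By Lemma \ref{lem:box}, an edge rectangle $R$ contains all cells $(a,b)$ of this array with $a>i$ and $b<j'$. Similarly, an edge rectangle $R'$ contains all those with $a<i'$ and $b>j$.

Neither rectangle contains a free cell. So the left side of $R$ is on the line $x=i+1$ and its top side is on $y=j'$, while the right side of $R'$ is on $x=i'$ and its bottom side is on $y=j+1$. The rectangle $R$ meets grid column $i'$ but not grid column $i$, and the opposite holds for $R'$. Hence they do not cross, so they are disjoint. In particular, the cell $(i+1,j+1)$ is not in both, which means that $i'=i+1$ or $j'=j+1$.

If $i'=i+1$, then $R'$ is entirely below $R$ by Observation \ref{obs}(a). This is impossible, as $R'$ meets row $j'$ and $R$ meets row $j$. If $j'=j+1$, then $R$ is entirely to the left of $R'$. This is impossible too, as $R$ meets column $i'$ and $R'$ meets column $i$.

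So the two cells are in the same row or column. The cells between them, if there are any, form a maximal run of blocked cells, and the length of such a run is divisible by $g$.

(c) Let $p\prec C$, where $p\in P$ and $C$ is a free cell with bottom left corner $z$. Then $x(p)\le x(z)$ and $y(p)\le y(z)$. If $x(p)<x(z)$, then all cells of
\[
[x(p),x(z)]\times[y(p),y(z)+1]
\]
are blocked, so they lie in one edge rectangle. Its closure contains $p$, and it extends to the right of $p$. So it is $R(pa)$ for a neighbor $a>p$ of $p$ in $G$. It contains the cell immediately to the left of $C$ but not $C$, and therefore $x(a)=x(z)$. If $x(p)=x(z)$, put $a=p$.

In both cases, the vertical line through $z$ contains a point $a\in P$ that is either $p$ or a larger neighbor of $p$ in $G$. By symmetry, the horizontal line through $z$ contains a point $b\in P$ with the same property. In particular, $z\in g\Zb^2$.

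The points $a$ and $b$ are determined by $C$. Suppose that $C$ covers two distinct points $p,p'\in P$. These are incomparable, and both are at most $a$ and at most $b$. So $a,b\notin\{p,p'\}$, and both $a$ and $b$ are common neighbors of $p$ and $p'$ in $G$. If $a=b$, then this point is $z$ and $p<z<C$, contradicting $p\prec C$. If $a\ne b$, then $pap'b$ is a 4-cycle in $G$, again a contradiction.

(d) Rotate the picture by $180^\circ$ and apply (c).
\end{proof}

\subsection{Proofs of Theorems \ref{thm:equiv} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
It remains to prove (i)$\Rightarrow$(iii). Form the poset $Q$ from $Q_0$ by replacing each free cell $C$ with a chain of $g$ elements, all related to the other elements as $C$ was. Denote the bottom and the top of this chain by $C^-$ and $C^+$, and put $p^-=p^+=p$ for $p\in P$.

The order of $Q_0$ is the intersection of the two lexicographic orders of the plane. Inserting the chains into both of them shows that $Q$ is 2-dimensional. It has at most $n+g\cdot g^2(n-1)^2\le g^3n^2$ elements. Its Hasse diagram $H$ consists of the paths along the chains and an edge $a^+b^-$ for each cover $a\prec b$ of $Q_0$. By Lemma \ref{lem:covers}(a), the set $P$ induces $G$ in $H$.

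Let $Z$ be the subgraph of $H$ induced by the ends $C^-,C^+$ of all the chains. By Lemma \ref{lem:covers}(b), each edge of $Z$ is horizontal or vertical, and each vertex has at most one edge of each kind. Along a path or cycle of $Z$, horizontal edges alternate with vertical ones, and tops alternate with bottoms. So we can traverse it in a direction in which
\begin{itemize}
\item each horizontal edge leads from the top of a cell to the bottom of a cell on its right;
\item each vertical edge leads from the bottom of a cell to the top of a cell below it.
\end{itemize}
For the current cell $(i,j)$, the difference $i-j$ increases at every step. Hence $Z$ has no cycles.

Let $\varphi(C^-)$ be the bottom left corner of $C$ and let $\varphi(C^+)$ be its top right corner, both taken modulo $g$. By Lemma \ref{lem:covers}(b), in the above direction a horizontal step changes $\varphi$ by $(0,-1)$, and a vertical step changes it by $(1,0)$. By parts (c) and (d), each vertex of $Z$ has at most one neighbor in $P$, and if it has one, then its $\varphi$-value is $(0,0)$. Consequently, if both ends of a path in $Z$ have neighbors in $P$, then the number of its horizontal edges and the number of its vertical edges are both divisible by $g$.

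Now consider a cycle of $H$. If it contains an inner vertex of a chain, then it contains the whole chain, since inner vertices have degree 2. So it has at least $g$ vertices. If it lies in $P$, then it is a cycle of $G$ and has length at least $g$. In the remaining case it lies in $P\cup V(Z)$ and meets both parts. Take a maximal subpath of the cycle in $Z$. This is not a single vertex, because that vertex would have two neighbors in $P$. By the previous paragraph, it has at least $g$ edges. Thus $H$ has girth at least $g$.

Finally, color $G$ properly using $\max\{\chi(G),3\}$ colors. Extend the coloring greedily, first along each path of $Z$ and then to the inner vertices of the chains. Each of these vertices has at most two colored neighbors when its turn comes, so no further color is needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the graph of Lemma \ref{lem:tutte}, delete vertices until its chromatic number is exactly $c$, and apply Theorem \ref{thm:equiv}.
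\end{proof}

\section{Quantitative bounds}\label{sec:quant}

In this section we prove Theorem \ref{thm:quant}. For the upper bound on $\chi^*_g(n)$ we use the following result. A graph is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$.

\begin{theorem}[Martinsson \cite{Mar}]\label{thm:mar}
Every triangle-free $d$-degenerate graph has fractional chromatic number at most $(4+o(1))\,d/\ln d$, as $d\to\infty$.
\end{theorem}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:quant}]
Consider a planar set of at most $n$ points whose Hasse diagram has girth at least 5. By Lemma \ref{lem:c4}, it is a crossing realization. Take any $N\ge2$ of the points, and split them by a vertical line into parts of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$.

The rectangles of the edges between the two parts all meet this line. If two of them have overlapping $y$-projections, then they intersect, hence they cross, and so their $y$-projections are nested. Thus no two of these edges interleave in the $y$-order. They therefore form an outerplanar graph, and there are fewer than $2N$ of them.

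By induction, any $N$ of the points span at most $2N\lceil\log N\rceil$ edges. So the diagram is $4\lceil\log n\rceil$-degenerate. Greedy coloring and Theorem \ref{thm:mar} give the two bounds.
\end{proof}

The graphs of Lemma \ref{lem:tutte} are far too large to give the lower bound. We keep the stages, but replace the stars in the columns by random graphs. The way the columns are assembled, and the union bound over independent sets, follow Tomon \cite{Tom}. His columns contain large complete bipartite graphs, so we need a different building block. Ours is based on dyadic boxes; the multiscale analysis of random points goes back to \cite{CPST}.

\subsection{A random building block}

\begin{lemma}\label{lem:block}
For every $g\ge5$ there is $0<\delta<1$ with the following property. For every $\ell\ge2$ there is a random graph $F$ on $\{1,\dots,\ell\}$ such that
\begin{itemize}
\item $F$ has girth at least $g$ and has a crossing realization in which vertex $i$ has $y$-coordinate $i$;
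\item $\Pb(ij\in E(F))\ge\delta/|i-j|$ for all $i\ne j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=g\sum_{\sigma\ge0}(2\sigma+1)^g2^{-\sigma}$ and $D=\lceil4A\rceil$. Fix $T$ with $2^T\ge2\ell$. Choose $s\in\{0,\dots,2^T-1\}$ and $x_1,\dots,x_\ell\in[0,1)$ uniformly and independently, and place vertex $i$ at $(x_i,i)$. For integers $h\ge0$ and $a$, the $y$-intervals $[a2^h-s,(a+1)2^h-s)$ are called \emph{$h$-strips}, and the $x$-intervals $[a/(D2^h),(a+1)/(D2^h))$ are called \emph{$h$-slabs}.

The \emph{level} $h(ij)$ of a pair is the least $h$ for which $i$ and $j$ are in the same $h$-strip. Let $K$ be the graph in which $ij$ is an edge if $x_i$ and $x_j$ are in the same $h(ij)$-slab. Let $F$ consist of the edges of $K$ that join comparable points and lie on no cycle of $K$ shorter than $g$. Clearly $F$ has girth at least $g$.

\emph{The realization.} For $e\in E(F)$, let $B(e)\supseteq R(e)$ be the product of the $h(e)$-slab and the $h(e)$-strip that contain the endpoints of $e$. A third point in $B(e)$ would form a triangle with $e$ in $K$, so there is no such point.

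Suppose that $R(e)$ meets $R(f)$, where $h(e)\le h(f)$. Then the slab of $f$ is contained in that of $e$, and the strip of $e$ is contained in that of $f$. An endpoint $u$ of $e$ with $x(u)\in X(f)$ would be a third point in $B(f)$. Hence $X(f)\subseteq X(e)$. In the same way $Y(e)\subseteq Y(f)$, so the rectangles cross.

\emph{The probability of an edge.} Fix $s$, and let $h=h(ij)$. With probability $1/(2D2^h)$, the pair $ij$ is a comparable edge of $K$. We bound the probability that $ij$ lies on a cycle of $K$ of length $q$, where $3\le q<g$.

Let $h_0=h$ and prescribe the levels $h_1,\dots,h_{q-1}$ of the other edges, in order along the cycle. Let $h_{\max}$ and $h_{\min}$ be the largest and the smallest of $h_0,\dots,h_{q-1}$. The strips are nested, so $h_0\le\max\{h_1,\dots,h_{q-1}\}$, and $h_{\max}$ is attained on an edge other than $ij$. Building the cycle from $i$ and from $j$ towards that edge, we see that there are at most $2^{-h_{\max}}\prod_{a\ge1}2^{h_a}$ candidate cycles.

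Removing an edge of level $h_{\min}$ from a candidate leaves a path. Revealing the $x$-coordinates along this path shows that the candidate is in $K$ with probability at most $D^{-(q-1)}2^{h_{\min}}\prod_{a\ge0}2^{-h_a}$. So the expected number of cycles with the prescribed levels is at most $D^{-2}2^{-h}2^{-\sigma}$, where $\sigma=h_{\max}-h_{\min}$.

For given $q$ and $\sigma$ there are at most $(2\sigma+1)^g$ level sequences. Hence $ij$ lies on a short cycle of $K$ with probability at most $A/(D^22^h)\le1/(4D2^h)$. Therefore
\[
\Pb(ij\in E(F)\mid s)\ge\frac1{4D2^{h(ij)}}.
\]
Let $h'\le T$ be the least integer with $2^{h'}\ge2|i-j|$, so that $2^{h'}<4|i-j|$. With probability at least $1/2$ over $s$, the vertices $i$ and $j$ are in the same $h'$-strip. Thus $\delta=1/(32D)$ works.
\end{proof}

From now on fix $g$, $\delta$ and $\ell\ge2$, and set
\[
\eps=\ell^{-2},\qquad\lambda=\frac{\delta\eps\log\ell}{3072},\qquad k=\Bigl\lceil\frac{10\log\ell}{\lambda}\Bigr\rceil,\qquad m=4gk(4k\ell)^g .
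\]
Note that $k=O_g(\ell^2)$, that $m\ge8\ell^4$, and that $\ell^2$ divides $m$. To \emph{place $F$} on an ordered $\ell$-set means to take a new independent sample of $F$ and identify its vertices with the set in increasing order.

\begin{lemma}\label{lem:one}
Let $W$ be an ordered set of size $w$, and let $J\subseteq W$ satisfy $2\ell\le|J|\le w/(2\ell)$. Place $F$ on a uniformly random $\ell$-subset $S$ of $W$. Then $J$ contains an edge with probability at least
\[
\frac{\delta\,\ell\log\ell}{96}\Bigl(\frac{|J|}{w}\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
For distinct $u,v\in J$, let $d(u,v)$ be the difference of their positions in $W$. We have $u,v\in S$ with probability at least $\ell^2/(2w^2)$. Given this, the expected number of further elements of $J$ in $S$ is at most $\ell|J|/w\le1/2$. So the events $S\cap J=\{u,v\}$, which are pairwise disjoint, have probability at least $\ell^2/(4w^2)$ each.

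Given such an event, the rest of $S$ is a uniformly random $(\ell-2)$-subset of $W\setminus J$, and $|W\setminus J|\ge w/2$. So the expected difference of the positions of $u$ and $v$ in $S$ is at most $1+2\ell d(u,v)/w$. By Lemma \ref{lem:block} and Jensen's inequality, the probability in question is at least
\[
\frac{\delta\ell^2}{4w^2}\,\Sigma,\qquad\text{where}\qquad\Sigma=\sum_{\{u,v\}\subseteq J}\frac1{1+2\ell d(u,v)/w}.
\]

For $0\le i\le t=\lfloor\log\ell\rfloor$, let $N_i$ be the number of pairs in $J$ with $d(u,v)\le w/2^i$. Split $W$ into $2^i$ intervals of size at most $\lceil w/2^i\rceil$. By convexity,
\[
N_i\ge\frac12\Bigl(\frac{|J|^2}{2^i}-|J|\Bigr)\ge\frac{|J|^2}{2^{i+2}}.
\]
If $i_0\le t$ is the largest index for which a pair is counted in $N_{i_0}$, then its term in $\Sigma$ is at least $2^{i_0}/(3\ell)\ge\sum_{i\le i_0}2^i/(6\ell)$. Hence
\[
\Sigma\ge\sum_{i=0}^t\frac{2^iN_i}{6\ell}\ge\frac{|J|^2\log\ell}{24\ell},
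\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:column}
Let $W$ be an ordered set whose size $w\le m$ is divisible by $\ell$. Partition $W$ uniformly at random into groups of size $\ell$, and place $F$ on each group. Then every $J\subseteq W$ is independent with probability at most $\exp(-\lambda(|J|-\eps m/2))$.
\end{lemma}

\begin{proof}
We use induction on $w$. The bound is trivial if $|J|\le\eps m/2$, and this includes the case $w=0$. Otherwise $\rho=|J|/w>\eps/2$ and $w\ge|J|>4\ell^2$. Choose $J'\subseteq J$ of size $\min\{|J|,\lfloor w/(2\ell)\rfloor\}$. Then $|J'|\ge2\ell$ and
\[
(|J'|/w)^2\ge\min\{\rho^2,1/(16\ell^2)\}\ge\rho\eps/16.
\]

Reveal the first group $S$ and its graph. Let $\xi=|S\cap J|$, and let $E$ be the event that $S\cap J$ contains an edge. Lemma \ref{lem:one}, applied to $J'$, gives $\Pb(E)\ge2\lambda\rho\ell$. Since $0\le\lambda\xi\le\lambda\ell\le1$, we have $\Eb e^{\lambda\xi}\le1+2\lambda\Eb\xi=1+2\lambda\rho\ell$. Therefore
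\[
\Eb\bigl[\mathbf 1_{\overline E}\,e^{\lambda\xi}\bigr]\le\Eb e^{\lambda\xi}-\Pb(E)\le1 .
\]
By the induction hypothesis for $W\setminus S$, the set $J$ is independent with probability at most
\[
\Eb\bigl[\mathbf 1_{\overline E}\exp(-\lambda(|J|-\xi-\eps m/2))\bigr]\le\exp(-\lambda(|J|-\eps m/2)).\qedhere
\]
\end{proof}

\subsection{Stacking the stages: the lower bounds in Theorem \ref{thm:quant}}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:quant}]
Let $N=m^k$. We build a random graph $G$ on $\{1,\dots,N\}$ in $k$ rounds, where vertex $i$ has $y$-coordinate $i$. After round $j$ the vertex set is split into \emph{stages} of $m^j$ consecutive vertices. Every edge lies within a stage, and each stage has an $x$-order that makes it a crossing realization. At the start, the stages are single vertices.

In round $j$ we merge the stages in batches of $m$ consecutive ones. In a batch, the $a$-th column consists of the $a$-th vertex from the left of each of the $m$ stages. The columns are put from left to right in the order of $a$. Independently for each column, we partition its $m$ vertices uniformly at random into groups of size $\ell$, and place $F$ on each group according to the $y$-order. Within the column the groups are put side by side, each with the $x$-order of its copy of $F$. By Lemma \ref{lem:stages}, the merged stage is a crossing realization. So after round $k$ we have a crossing realization of $G$. All degrees are at most $k\ell$.

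\emph{Independent sets.} Fix a set $I$ of $\eps N$ vertices, and condition on the rounds before round $j$. The $N/m$ columns of round $j$ partition the vertex set. By Lemma \ref{lem:column}, round $j$ adds no edge inside $I$ with probability at most
\[
\prod_W\exp(-\lambda(|I\cap W|-\eps m/2))=\exp(-\lambda\eps N/2),
\]
where $W$ runs over these columns. So $I$ is independent in $G$ with probability at most $\exp(-k\lambda\eps N/2)\le\exp(-5\eps N\log\ell)$. There are at most $(e/\eps)^{\eps N}\le\exp(3\eps N\log\ell)$ choices of $I$. Hence $G$ has an independent set of size $\eps N$ with probability less than $1/2$.

\emph{Short cycles.} Again condition on the rounds before round $j$. Consider a cycle of length $q<g$ that is created in round $j$, and let $f\ge1$ be the number of its new edges. The new edges of the round form vertex-disjoint graphs of girth at least $g$, so $f<q$.

List the vertices of the cycle so that the closing edge is new. There are $N$ choices for the first vertex and at most $2^q$ ways to mark the edges as old or new. There are at most $k\ell$ choices for each step along an old edge, and at most $m$ choices for each step along a new edge other than the closing one.

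For a given candidate, the $f$ new pairs form vertex-disjoint paths, and each of these pairs has to lie within a group. View the partition of a column as a random assignment of its vertices to $m$ slots, and reveal the slots along these paths. This shows that the probability is at most $(\ell/(m-g))^f\le(2\ell/m)^f$. So the expected number of cycles shorter than $g$ created in round $j$ is at most
\[
N\sum_{q<g}2^q\max_{1\le f<q}(k\ell)^{q-f}m^{f-1}\Bigl(\frac{2\ell}m\Bigr)^f\le\frac{Ng(4k\ell)^g}{m}=\frac N{4k}.
\]
Summing over the rounds and using Markov's inequality, we find that with probability at least $1/2$ there are at most $N/2$ such cycles in $G$.

\emph{Conclusion.} Fix an outcome with at most $N/2$ short cycles and no independent set of size $\eps N$, and delete a vertex from each short cycle. The remaining graph has girth at least $g$ and has a crossing realization. Its fractional chromatic number is at least $(N/2)/(\eps N)=\ell^2/2$. By Theorem \ref{thm:equiv}, it is contained in a 2-dimensional Hasse diagram of girth at least $g$ with at most $g^3N^2$ vertices.

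Since $k=O_g(\ell^2)$ and $\log m=O_g(\log\ell)$, there is a constant $\gamma=\gamma(g)\ge1$ such that $\log(g^3N^2)\le\gamma\ell^2\log\ell$. For large $n$, choose
\[
\ell=\Bigl\lfloor\sqrt{\log n/(\gamma\log\log n)}\Bigr\rfloor.
\]
Then the diagram has at most $n$ vertices, and so $\chi_g(n)\ge\chi^*_g(n)\ge\ell^2/2=\Omega_g(\log n/\log\log n)$.
\end{proof}

\section{Final remarks}

Theorem \ref{thm:quant} is sharp for the fractional chromatic number, but we could not remove the factor $\log\log n$ for the chromatic number. By Theorem \ref{thm:equiv}, it is enough to study crossing realizations of large girth.

\begin{problem}
Is $\chi_g(n)=O_g(\log n/\log\log n)$ for every $g\ge5$?
\end{problem}

Most vertices of our diagrams lie on the added chains and have degree at most 4. So these diagrams have independent sets of linear size, and a weaker form of Conjecture \ref{conj} may still be true.

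\begin{problem}
Is there a $g$ such that every 2-dimensional Hasse diagram with $n$ vertices and girth at least $g$ has an independent set of size $\Omega(n)$?
\end{problem}

\end{document}
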